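\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}

\begin{document}

\title{On Bismut Sectional Curvature and Samelson Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension, the compact Hermitian manifolds whose Bismut sectional curvature is nonnegative and vanishes on all holomorphic planes. Their Bismut torsion is parallel, and their universal covers are products of a Lie group with a bi-invariant metric and round odd-dimensional spheres, with complex structures of Samelson and Calabi-Eckmann type. In particular, a compact Hermitian manifold with zero Bismut sectional curvature is Bismut flat. This strengthens the classification theorem of Wang, Yang and Zheng, which assumes that the whole curvature tensor vanishes.
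\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Hermitian manifold $(M^n,g)$ carries exactly one connection that preserves the metric and the complex structure $J$ and has a $3$-form as its torsion. This is the Bismut connection \cite{Bismut}. We denote it by $D$, and write $T$, $R$, $K^b$ and $H^b$ for its torsion, curvature, sectional curvature and holomorphic sectional curvature.

The compact manifolds with $R=0$ were determined by Wang, Yang and Zheng \cite{WYZ}. The universal cover is a \emph{Samelson space}, that is, a simply connected Lie group with a bi-invariant metric and a compatible left invariant complex structure. Moreover, a finite cover of $M$ is a \emph{local Samelson space}: a quotient of such a group $G_0\times\R^k$, with $G_0$ compact, by a group $\mathbb Z^k$ of holomorphic isometries acting on $\R^k$ as a lattice.

Space forms are usually defined by their sectional curvature or their holomorphic sectional curvature. For the Bismut connection these carry less information than $R$, which lacks the Riemannian symmetries. Two components of $R$ are invisible to $K^b$ (see Lemma \ref{sec}), so the result of \cite{WYZ} does not cover the case $K^b=0$. The condition $H^b=0$ really is weaker than flatness: Chen and Zheng \cite{CZ1} observed that it holds on the standard Hopf manifolds, which are not Bismut flat for $n\geq 3$. They asked the following (\cite[Question 3]{CZ3}, see also \cite[Question 15]{Zheng}).

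\medskip
\noindent{\bf Question.} \emph{Besides the Bismut flat ones, which compact Hermitian manifolds satisfy $H^b=0$?}
\medskip

Surfaces are treated in \cite{CZ1}, and locally conformally K\"ahler manifolds in \cite{CZ4}. Metrics with $DT=0$ are studied in \cite{CZ2} and \cite{CZ5}. The latter paper shows that if $DT=0$ and $H^b$ is constant, then $DR=0$, and that a nonzero constant forces $g$ to be K\"ahler. It gives no classification when the constant is zero. In another direction, Yau and Zheng conjectured that a compact Hermitian manifold with $K^b>0$ is biholomorphic to $\mathbb{CP}^n$, and this was recently proved for $n=2$ in \cite{WYauZ}. Here we treat a degenerate case of the condition $K^b\geq0$, namely the case $H^b=0$.

We first describe the examples. Let $G$ be a simply connected Lie group, possibly trivial, with a bi-invariant metric and Lie algebra $\mathfrak g$. For $1\leq\alpha\leq r$, let $S_\alpha\subset\C^{m_\alpha+1}$ be a round sphere of any radius centered at the origin, with $m_\alpha\geq2$. Let $\xi_\alpha$ be the unit vector field on $S_\alpha$ pointing in the direction of $\sqrt{-1}z$, and let $F_\alpha=\xi_\alpha^\perp$ be the bundle of complex tangent hyperplanes. We regard
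$$\mathfrak g'=\mathfrak g\oplus\R\xi_1\oplus\cdots\oplus\R\xi_r$$
as a metric Lie algebra in which the $\xi_\alpha$ are central. If its dimension is even, it has orthogonal complex structures whose $(1,0)$-space is a subalgebra. These were constructed by Samelson \cite{S} and classified by Pittie \cite{P}.

\begin{definition}
A {\bf generalized Samelson space} is a Riemannian product $G\times S_1\times\cdots\times S_r$, $r\geq0$, with the complex structure given by one of these structures on $\mathfrak g'$ (viewed as a space of vector fields, left invariant on $G$) and by the standard structure on each $F_\alpha$.
\end{definition}

For $r=0$ these are the Samelson spaces. The family also contains $\C^n\setminus\{0\}=\R\times S^{2n-1}$ and Calabi-Eckmann manifolds \cite{CE}, with products of round metrics.

We say that $K^b$ is \emph{$J$-invariant} if $K^b(J\pi)=K^b(\pi)$ for every real $2$-plane $\pi$. We write $\Ric^b$ for the Ricci curvature obtained by summing sectional curvatures, and $\rho(X,\ol Y)=\sum_jR(X,\ol Y,e_j,\ol e_j)$ for the $(1,1)$-part of the first Bismut Ricci form.

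\begin{theorem}\label{main}
Let $(M^n,g)$ be a compact Hermitian manifold with $H^b=0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $K^b\geq0$.
\item[(b)] $K^b$ is $J$-invariant and $\Ric^b\geq0$.
\item[(c)] $K^b$ is $J$-invariant and $\rho\leq0$.
\item[(d)] $DT=0$.
\item[(e)] The universal cover of $M$ is holomorphically isometric to a generalized Samelson space.
\end{enumerate}
In this case a finite cover of $M$ is diffeomorphic to the product of a simply connected compact Lie group, the spheres $S_1,\ldots,S_r$, and a torus. Conversely, every generalized Samelson space has $H^b=0$ and covers a compact Hermitian manifold.
\end{theorem}

The spheres are the only source of curvature, so we obtain the conclusion of \cite{WYZ} from a weaker hypothesis.

\begin{theorem}\label{flat}
A compact Hermitian manifold with vanishing Bismut sectional curvature is Bismut flat. Hence it is finitely covered by a local Samelson space.
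\end{theorem}

Bismut flat metrics are pluriclosed and have $\rho=0$. Either property can replace the vanishing of $K^b$ on the non-holomorphic planes, provided that $K^b$ is $J$-invariant.

\begin{corollary}\label{skt}
Let $(M^n,g)$ be compact, with $H^b=0$ and $J$-invariant $K^b$. If $g$ is pluriclosed, or $\rho=0$, or $\Ric^b=0$, then $g$ is Bismut flat.
\end{corollary}

In low dimensions the list in Theorem \ref{main} is short.

\begin{corollary}\label{low}
Let $(M^n,g)$ be compact with $K^b\geq0$ and $H^b=0$, and not Bismut flat. Then $n\geq3$. If $n=3$, the universal cover is $\C^3\setminus\{0\}$ with a constant multiple of the metric $|dz|^2/|z|^2$. If $n=4$, it is isometric to $\R\times S^7$, $\R^3\times S^5$ or $S^3\times S^5$.
\end{corollary}

The step from (d) to (e) does not use compactness. It settles the zero constant case for metrics with parallel torsion.

\begin{theorem}\label{local}
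A Hermitian manifold with $DT=0$ and $H^b=0$ is locally holomorphically isometric to a generalized Samelson space. If it is complete and simply connected, it is such a space.
\end{theorem}

These results do not answer the Question in full. We do not know whether $H^b=0$ alone implies (a)--(e) on a compact manifold, even when $K^b$ is $J$-invariant. An example in \S5 shows that it does not imply them locally.

The main work is to prove $DT=0$. For flat metrics this follows from the plurisubharmonicity of $|T|^2$, which is proved in \cite{WYZ} using a parallel frame. Here no such frame is available. We show instead that the torsion makes each $(1,0)$ tangent space a Malcev algebra. This implies that the vector field $V$ dual to the trace of the torsion is holomorphic. Liouville's theorem on its complex orbits and a Bochner formula then show that $V$ is parallel. Finally, the eigenbundles of $T(V,\cdot)$ give a grading that controls all of $DT$.

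Several ingredients have precedents. The Malcev identities in Lemma \ref{malcev} are classical \cite{Sagle}, and the way they arise is parallel to the appearance of $S^7$ in the Cartan-Schouten theorem, see \cite{AF}. For other uses of the torsion as an algebra, see \cite{LR}. Zhao and Zheng \cite{ZZ} also pass through the parallelism of the torsion $1$-form, under different hypotheses, in their curvature characterization of $DT=0$. The holonomy decomposition used for Theorem \ref{local} is a standard tool for parallel torsion, as in \cite{CMS}, \cite{BPT} and \cite{CZ5}.

In \S2 we derive the curvature identities. In \S3 we study the generalized Samelson spaces and prove Theorem \ref{local}. The compact results are proved in \S4, and \S5 contains the non-compact example.

\section{Preliminaries}

All manifolds are connected. We extend $g=\langle\ ,\ \rangle$ bilinearly over $\C$ and put
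$$T(x,y,z)=\langle T(x,y),z\rangle,\qquad R_{xy}=[D_x,D_y]-D_{[x,y]},\qquad R(x,y,z,w)=\langle R_{xy}z,w\rangle .$$
Thus $K^b(x\wedge y)=R(x,y,y,x)/|x\wedge y|^2$. Since $T$ is a $3$-form, $D$ has the same geodesics and the same divergence operator as the Levi-Civita connection. Define the $4$-form
$$\sigma(x,y,z,w)=\mathfrak S\,\langle T(x,y),T(z,w)\rangle ,$$
where $\mathfrak S$ is the cyclic sum over $x,y,z$. Equivalently, $\sigma=\frac12\sum_a\iota_aT\wedge\iota_aT$ in a real orthonormal frame. We use the following standard formulas (see \cite{KN}, \cite{IP}), in which $R^g$ is the Riemannian curvature:
\begin{align}
D^2_{x,y}-D^2_{y,x}&=R_{xy}-D_{T(x,y)},\label{ricci}\\
\mathfrak S\,R(x,y,z,w)&=\mathfrak S\,(D_xT)(y,z,w)+\sigma(x,y,z,w),\label{bianchi}\\
dT(x,y,z,w)&=\mathfrak S\,(D_xT)(y,z,w)-(D_wT)(x,y,z)+2\sigma(x,y,z,w),\label{dT}\\
R(x,y,y,x)&=R^g(x,y,y,x)-\tfrac14|T(x,y)|^2 .\label{compare}
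\end{align}
The metric is pluriclosed exactly when $dT=0$.

The letters $X,Y,Z,W$ denote vectors of type $(1,0)$, and $e_1,\ldots,e_n$ is a local unitary frame. Repeated indices are summed, and an index after a comma denotes a derivative with respect to $D$. The form $T$ has no $(3,0)$-part, so we may write $T(e_i,e_j)=T^k_{ij}e_k$. Define endomorphisms $A_X$ of $T^{1,0}M$, and the Jacobiator $\cJ$, by
$$A_XY=T(X,Y),\qquad \cJ(X,Y,Z)=\mathfrak S\,T(T(X,Y),Z).$$
The skew-symmetry of $T$ gives
\begin{equation}\label{mixed}
T(X,\ol Y)=A_Y^*X-\ol{A_X^*Y}.
\end{equation}
It follows that $\sigma_{ijk\bar l}=\cJ^l_{ijk}$, and that $\sigma^{kl}_{ij}:=\sigma_{ij\bar k\bar l}$ equals
\begin{equation}\label{sigma}
\sigma^{kl}_{ij}=T^p_{ij}\ol{T^p_{kl}}+T^k_{ip}\ol{T^j_{lp}}+T^l_{jp}\ol{T^i_{kp}}-T^k_{jp}\ol{T^i_{lp}}-T^l_{ip}\ol{T^j_{kp}} .
\end{equation}
In particular, if $X$ and $Y$ are orthogonal to all the vectors $T(e_i,e_j)$, then
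\begin{equation}\label{comm}
\sigma(X,Z,\ol Y,\ol W)=-\langle[A_X,A_Y^*]Z,\ol W\rangle .
\end{equation}

For an array $Q^{kl}_{ij}$ put $(Q^*)^{kl}_{ij}=\ol{Q^{ij}_{kl}}$. The array $R^{kl}_{ij}:=R_{i\bar kj\bar l}$ satisfies $R^*=R$, and so does $\sigma$. We decompose it as
$$R^{kl}_{ij}=(\widehat R+S+S^*+L)^{kl}_{ij}.$$
Here $\widehat R$ is symmetric in both pairs of indices, $L=L^*$ is skew in both, and $S$ is skew in $ij$ and symmetric in $kl$. By polarization, $H^b=0$ if and only if $\widehat R=0$. Finally, let
$$U^{kl}_{ij}=\tfrac12\big(T^l_{ij,\bar k}-T^k_{ij,\bar l}\big).$$
We sometimes put a vector in place of an index. A vector in an upper position is conjugated.

\begin{lemma}\label{basic}
On any Hermitian manifold,
\begin{gather}
R_{ijk\bar l}=-T^l_{ij,k}-\cJ^l_{ijk},\qquad \mathfrak S\,T^l_{ij,k}=-2\cJ^l_{ijk},\label{b1}\\
T^l_{ij,\bar k}=(-2S+U)^{kl}_{ij},\qquad U^*=U,\qquad 2L=-3U-\sigma,\label{b2}\\
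(dT)_{ij\bar k\bar l}=(4U+2\sigma)^{kl}_{ij}.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
The tensor $R$ is of type $(1,1)$ in its last two arguments. So \eqref{bianchi}, applied to $(e_i,e_j,e_k,\ol e_l)$ and to $(e_i,e_j,\ol e_l,e_k)$, gives
$$\mathfrak S\,R_{ijk\bar l}=\mathfrak S\,T^l_{ij,k}+\cJ^l_{ijk},\qquad R_{ijk\bar l}=T^l_{jk,i}+T^l_{ki,j}+\cJ^l_{ijk}.$$
Comparing the first equation with the cyclic sum of the second, we get \eqref{b1}. Applied to $(e_i,e_j,\ol e_k,\ol e_l)$, the same identity gives
$$-2(S+L)^{kl}_{ij}=R^{kl}_{ji}-R^{kl}_{ij}=T^l_{ij,\bar k}+(2U^*+\sigma)^{kl}_{ij}.$$
The part symmetric in $kl$ is the first formula of \eqref{b2}. The skew part is $-2L=U+2U^*+\sigma$. Since $L^*=L$ and $\sigma^*=\sigma$, we get $U^*=U$, and \eqref{b2} follows. Then \eqref{b3} is a case of \eqref{dT}.
\end{proof}

Let $s$, $u$, $\ell$, $\varsigma$ be the traces of $S$, $U$, $L$, $\sigma$, for instance $s^k_i=S^{kj}_{ij}$. We view them as sesquilinear forms, and the last three are Hermitian. Let
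$$\eta(X)=\tr A_X,\qquad V=\ol{\eta_i}\,e_i .$$
Up to a constant factor, $\eta$ is Gauduchon's torsion $1$-form. Taking traces in \eqref{mixed}, \eqref{sigma} and \eqref{b2}, we obtain
\begin{gather}
T(e_j,\ol e_j)=\ol V-V,\qquad
\varsigma(X,\ol X)=2\re\langle A_VX,\ol X\rangle-\sum_{i,j}|\langle T(e_i,e_j),\ol X\rangle|^2,\label{t1}\\
\eta_{i,\bar k}=-2s^k_i+u^k_i,\qquad T^k_{ij,\bar j}=-2s^k_i-u^k_i,\qquad 2\ell=-3u-\varsigma.\label{t2}
\end{gather}
When $H^b=0$, we also have
\begin{equation}\label{t3}
\rho=\ell+s+s^*,\qquad R_{j\bar ji\bar k}=(\ell-s-s^*)^k_i .
\end{equation}

\begin{lemma}\label{sec}
Suppose that $H^b=0$. Then $K^b$ is $J$-invariant if and only if $R_{ijk\bar l}$ is totally skew in $i,j,k$, and this is the case whenever $K^b\geq0$. If it holds, then for $x=X+\ol X$ and $y=Y+\ol Y$,
\begin{equation}\label{KL}
R(x,y,y,x)=-2L^{XY}_{XY},\qquad \Ric^b(x,x)=-2\ell(X,\ol X).
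\end{equation}
\end{lemma}

\begin{proof}
Expanding by types and using $\widehat R=0$, we find
$$R(x,y,y,x)=-2L^{XY}_{XY}+2\re\big\{R(X,Y,Y,\ol X)-R(X,Y,X,\ol Y)\big\}.$$
Replacing $x,y$ by $Jx,Jy$ changes only the sign of the last term. So $K^b$ is $J$-invariant if and only if this term vanishes identically. By multiplying $X$ and $Y$ separately by unit complex numbers and polarizing, we see that this is equivalent to $R(X,Y,X,\ol W)=0$ for all $X,Y,W$. That is the total skew-symmetry, and \eqref{KL} follows.

Now let $K^b\geq0$ and take $Y=\sqrt{-1}X+tZ$ with $t$ real. Then
$$0\leq R(x,y,y,x)=4t\re\big\{\sqrt{-1}\,R(X,Z,X,\ol X)\big\}+O(t^2).$$
Hence $R(X,Z,X,\ol X)=0$ for all $X,Z$. By polarization, $R(X,Z,X,\ol W)=0$.
\end{proof}

Thus $K^b$ does not see $S$, nor the totally skew part of $R_{ijk\bar l}$. The next lemma is the first step towards controlling them.

\begin{lemma}\label{malcev}
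Suppose that $R_{ijk\bar l}$ is totally skew in $i,j,k$. Then
\begin{equation}\label{skew}
R_{XY}Z=-\tfrac13\cJ(X,Y,Z),\qquad (D_ZT)(X,Y)=-\tfrac23\cJ(X,Y,Z).
\end{equation}
Moreover, $\eta(T(X,Y))=0$ and $D_X\eta=0$ for all $X,Y$ of type $(1,0)$.
\end{lemma}

\begin{proof}
Formula \eqref{skew} follows from \eqref{b1}. In this proof we restrict $T$ to $T^{1,0}M$ and abbreviate $T(X,Y)$ to $XY$. An endomorphism $E$ acts on $T$ by $(E\cdot T)(X,Y)=E(XY)-(EX)Y-X(EY)$. Put
$$\Delta(X,Y)=\cJ(X,Y,\cdot)=A_{XY}-[A_X,A_Y].$$
Since $A_Z\cdot T=-\cJ(\cdot,\cdot,Z)$, formula \eqref{skew} says that
$$D_ZT=\tfrac23A_Z\cdot T,\qquad (D_XA)_Y=-\tfrac23\Delta(X,Y),\qquad R_{XY}=-\tfrac13\Delta(X,Y).$$
Therefore $D^2_{X,Y}T=-\frac49\Delta(X,Y)\cdot T+\frac49A_Y\cdot(A_X\cdot T)$, and \eqref{ricci} becomes
$$\big(-\tfrac89\Delta(X,Y)-\tfrac49[A_X,A_Y]\big)\cdot T=\big(-\tfrac13\Delta(X,Y)-\tfrac23A_{XY}\big)\cdot T .$$
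This simplifies to $\big(2A_{XY}-\Delta(X,Y)\big)\cdot T=0$. Evaluating on $(X,Z)$ gives
$$2\cJ(X,XY,Z)=\cJ(X,Y,XZ)-X\cJ(X,Y,Z).$$
Together with the same equation for $Y$ and $Z$ interchanged, this yields the Malcev identities
\begin{equation}\label{mal}
\Delta(X,XY)=\Delta(X,Y)A_X=-A_X\Delta(X,Y).
\end{equation}

Fix $X,Y$, and write $W=XY$, $\Delta=\Delta(X,Y)$ and $C=[A_X,A_Y]$. By \eqref{mal}, $\Delta$ anticommutes with $A_X$ and $A_Y$. So it commutes with $C$ and with $A_W=\Delta+C$. Also $\Delta(W,Y)=\Delta(Y,YX)=-\Delta A_Y$. Differentiating the last equality of \eqref{mal} with respect to $X$ in the direction $W$, we get
$$0=\Delta A_W+A_W\Delta+\Delta(W,Y)A_X+A_X\Delta(W,Y)=\Delta(2\Delta+3C).$$
The image $N$ of $\Delta^n$ is invariant under $A_X$ and $A_Y$, and $\Delta$ is invertible on $N$. Hence $\Delta|_N=-\frac32C|_N$ is a commutator and has trace zero. As $\Delta$ is nilpotent modulo $N$, we conclude that $\tr\Delta=0$. Finally, $\eta(XY)=\tr\Delta$ and $(D_X\eta)(Y)=-\frac23\tr\Delta$.
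\end{proof}

\section{The generalized Samelson spaces}

We use the notation of the introduction. Let $1/k_\alpha$ be the radius of $S_\alpha$, and let $\omega_\alpha(x,y)=\langle Jx_\alpha,y_\alpha\rangle$, where $x_\alpha$ is the component of $x$ in $F_\alpha$.

\begin{lemma}\label{model}
A generalized Samelson space is a Hermitian manifold with $DT=0$. Its torsion and sectional curvature are given by
\begin{gather}
T=T_G+\sum_\alpha2k_\alpha\,\xi_\alpha^\flat\wedge\omega_\alpha,\qquad T_G(x,y,z)=-\langle[x,y],z\rangle\ \text{ on }\mathfrak g,\label{modelT}\\
R(x,y,y,x)=\sum_\alpha k_\alpha^2\big(|x_\alpha\wedge y_\alpha|^2-\omega_\alpha(x,y)^2\big).\label{modelK}
\end{gather}
In particular $K^b\geq0$, $K^b$ is $J$-invariant, $H^b=0$ and $\rho\leq0$. If $r=0$ then $R=0$. If $r\geq1$, then none of $K^b$, $\Ric^b$, $\rho$ vanishes.
\end{lemma}

\begin{proof}
On $G$ take the flat connection for which the left invariant fields are parallel. Its torsion $T_G$ is parallel. On $S_\alpha$ take the metric connection with torsion $\xi^\flat_\alpha\wedge d\xi^\flat_\alpha=2k_\alpha\,\xi^\flat_\alpha\wedge\omega_\alpha$. As on any Sasakian manifold, it makes $\xi_\alpha$ and $\omega_\alpha$ parallel \cite[\S8]{FI}. The product connection preserves $g$ and $J$, and its torsion is the parallel $3$-form \eqref{modelT}. This form has no $(3,0)$-part, because the $(1,0)$-space of $\mathfrak g'$ is a subalgebra and $\omega_\alpha$ has type $(1,1)$. Hence $J$ is integrable, and the product connection is $D$.

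For $x,y$ tangent to $S_\alpha$, put $v=\langle x,\xi_\alpha\rangle y_\alpha-\langle y,\xi_\alpha\rangle x_\alpha$. Then
$$R^g(x,y,y,x)=k_\alpha^2\big(|x_\alpha\wedge y_\alpha|^2+|v|^2\big),\qquad \tfrac14|T(x,y)|^2=k_\alpha^2\big(\omega_\alpha(x,y)^2+|v|^2\big).$$
So \eqref{modelK} follows from \eqref{compare}. Each summand is nonnegative and $J$-invariant, and it vanishes for $y=Jx$. It is not identically zero, since $m_\alpha\geq2$. Finally $S=0$ by \eqref{b2}. So $\rho=\ell$ by \eqref{t3}, and the statements about $\rho$ follow from \eqref{KL}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{local}}]
By Lemma \ref{basic} we have $\cJ=0$, $R_{ijk\bar l}=0$ and $S=U=0$. So the $4$-form $\sigma$ has type $(2,2)$, and
\begin{equation}\label{Rsigma}
R^{kl}_{ij}=-\tfrac12\sigma^{kl}_{ij}.
\end{equation}
Thus $R$ is determined by $T$, and $DR=0$, as was observed in \cite{CZ5}.

Fix a point. Let $\mathfrak h$ be the complex span of the operators $R_{X\ol Y}$ at this point. It is closed under adjoints, and by \eqref{ricci} it annihilates $T$ and $R$. Decompose $T^{1,0}M=W_0\oplus W_1\oplus\cdots\oplus W_r$ orthogonally, where $W_0$ is the common kernel of $\mathfrak h$ and the other summands are irreducible. Take a frame adapted to this decomposition.

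A component $R^{kl}_{ij}$ vanishes unless $e_j$ and $e_l$ lie in the same $W_\alpha$, with $\alpha\geq1$. Since \eqref{Rsigma} is skew in $ij$ and in $kl$, all four vectors must lie in that $W_\alpha$. Let $Q$ be the part of $R$ belonging to $W_\alpha$. Then $Q\neq0$, so $m_\alpha:=\dim W_\alpha\geq2$. By Schur's lemma, the operator $\sum_{e_j\in W_\alpha}R_{j\bar j}\in\mathfrak h$ is a multiple $c_\alpha$ of the projection onto $W_\alpha$.

We claim that $c_\alpha\neq0$. Otherwise all traces of $Q$ vanish. Since $\mathfrak h$ annihilates $T$,
$$Q^{bk}_{ap}T^p_{ij}=Q^{bp}_{ai}T^k_{pj}+Q^{bp}_{aj}T^k_{ip}.$$
Set $a=k$ and contract with $\ol{T^b_{ij}}$. This gives
$$Q^{bp}_{ki}\,T^k_{pj}\ol{T^b_{ij}}=0 .$$
Next set $b=i$ and contract with $\ol{T^k_{aj}}$. The left side is the expression just shown to vanish, so
$$Q^{ip}_{aj}\,T^k_{ip}\ol{T^k_{aj}}=0 .$$
By \eqref{sigma}, the sum $Q^{kl}_{ij}\ol{\sigma^{kl}_{ij}}$ is a linear combination of these two contractions. By \eqref{Rsigma} it equals $-2|Q|^2$. This contradiction proves the claim.

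Hence the projection onto each $W_\alpha$, $\alpha\geq1$, lies in $\mathfrak h$. So a nonzero component of the $3$-form $T$ has as many arguments in $W_\alpha$ as in $\ol W_\alpha$. Let $F_\alpha$ be the real subspace underlying $W_\alpha$, with K\"ahler form $\omega_\alpha$. For $v\in F_0$, the restriction of $\iota_vT$ to $F_\alpha$ is an $\mathfrak h$-invariant $(1,1)$-form, hence a multiple of $\omega_\alpha$. Therefore
$$T=T_0+\sum_{\alpha\geq1}\zeta_\alpha^\flat\wedge\omega_\alpha,\qquad T_0\in\Lambda^3F_0^*,\quad\zeta_\alpha\in F_0 .$$
If $\sigma_0$ is the $4$-form associated with $T_0$, then
$$\sigma=\sigma_0+\sum_\alpha\iota_{\zeta_\alpha}T_0\wedge\omega_\alpha+\tfrac12\sum_{\alpha,\beta}\langle\zeta_\alpha,\zeta_\beta\rangle\,\omega_\alpha\wedge\omega_\beta .$$
But $\sigma$ is a sum of nonzero elements of the spaces $\Lambda^4F_\alpha^*$, $\alpha\geq1$. So $\sigma_0=0$, $\iota_{\zeta_\alpha}T_0=0$, and the $\zeta_\alpha$ are nonzero and mutually orthogonal.

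The equation $\sigma_0=0$ says that $-T_0$ is a Lie bracket on $F_0$. The metric is invariant for this bracket, the $\zeta_\alpha$ are central, and $W_0$ is a subalgebra. Let $\mathfrak g$ be the orthogonal complement of the $\zeta_\alpha$ in $F_0$, and let $2k_\alpha=|\zeta_\alpha|$. These data define a generalized Samelson space $M'$. By \eqref{modelT}, there is a complex linear isometry from our tangent space to a tangent space of $M'$ that preserves $T$. It also preserves $R$, since \eqref{Rsigma} and $R_{ijk\bar l}=0$ hold on both manifolds.

For connections with parallel torsion and curvature, a linear isomorphism of tangent spaces preserving both tensors is the differential of a local affine isomorphism. This isomorphism is global if the manifolds are complete and simply connected \cite[Chapter VI, Theorems 7.4 and 7.8]{KN}. It preserves $g$ and $J$, because these are parallel.
\end{proof}

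\section{The compact case}

In this section $(M^n,g)$ is compact, $H^b=0$, and $K^b$ is $J$-invariant. Until the end of Lemma \ref{parallel} we also assume
\begin{equation}\label{hyp}
\Ric^b\geq0\ \text{ on }M,\qquad\text{or}\qquad\rho\leq0\ \text{ on }M,\qquad\text{or}\qquad dT=0 .
\end{equation}
By \eqref{KL} and \eqref{b3}, these give $\ell\leq0$, $\rho\leq0$ and $2u+\varsigma=0$, respectively. By Lemmas \ref{sec} and \ref{malcev}, formula \eqref{skew} holds, and
\begin{equation}\label{V}
D_{\ol Z}V=0,\qquad\langle T(X,Y),\ol V\rangle=0 .
\end{equation}

\begin{lemma}\label{lee}
The vector field $V$ is parallel.
\end{lemma}

\begin{proof}
By \eqref{V} we have $A_Z^*V=0$ for all $Z$. So by \eqref{mixed}, $T(V,\ol Z)$ has type $(0,1)$ and $T(V,\ol V)=0$. Then $[\ol Z,V]=-D_V\ol Z+T(V,\ol Z)$ has type $(0,1)$ for every field $Z$ of type $(1,0)$. This means that $V$ is holomorphic.

Let $f=|V|^2$. From \eqref{V} and \eqref{ricci} we get
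\begin{equation}\label{hess}
D^2_{Z,\ol Z}f=|D_ZV|^2-R(Z,\ol Z,V,\ol V)-\langle V,D_{T(Z,\ol Z)}\ol V\rangle .
\end{equation}
Take $Z=V$. Since $H^b=0$ and $D_V\ol V=0$, this gives $V(\ol Vf)=|D_VV|^2$. As $M$ is compact, $V$ generates a holomorphic action of $\C$. Along each orbit, $f$ is then a bounded subharmonic function on $\C$, hence a constant. Therefore
$$D_VV=0 .$$

It follows that $(D_{\ol V}\eta)(V)=\langle V,D_{\ol V}\ol V\rangle=0$. Write $a=u(V,\ol V)$. By \eqref{t1} and \eqref{V} we have $\varsigma(V,\ol V)=0$. So \eqref{t2} and \eqref{t3} give
$$s(V,\ol V)=\tfrac12a,\qquad\ell(V,\ol V)=-\tfrac32a,\qquad\rho(V,\ol V)=-\tfrac12a,\qquad R(e_j,\ol e_j,V,\ol V)=-\tfrac52a .$$
Each alternative in \eqref{hyp} now implies $a\geq0$.

Sum \eqref{hess} over $Z=e_j$. The torsion term drops out, because $T(e_j,\ol e_j)=\ol V-V$ and $D_V\ol V=D_{\ol V}\ol V=0$. The left side is a divergence. Hence
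$$\int_M\Big(\sum_j|D_{e_j}V|^2+\tfrac52a\Big)=0,$$
and $DV=0$.
\end{proof}

\begin{lemma}\label{grading}
The endomorphism $P=A_V$ of $T^{1,0}M$ is parallel and normal, and it is a derivation of $T$.
\end{lemma}

\begin{proof}
By Lemma \ref{lee}, the curvature annihilates $V$ and $\ol V$. So \eqref{skew} gives $\cJ(\cdot,\cdot,V)=0$. This says that $P$ is a derivation, and also that $D_ZP=0$ for $Z$ of type $(1,0)$.

The part of $R^{kl}_{iV}=0$ that is symmetric in $kl$ gives $S^{kl}_{iV}=0$. The part of $R^{kV}_{ij}=0$ that is skew in $ij$ gives $(S+L)^{kV}_{ij}=0$. Differentiating $T^V_{ij}=0$ and using \eqref{b2}, we get $U^{kV}_{ij}=2S^{kV}_{ij}$. Since $2L=-3U-\sigma$, it follows that
\begin{equation}\label{sigV}
\sigma^{kV}_{ij}=-2U^{kV}_{ij}=-4S^{kV}_{ij}.
\end{equation}
Replacing $e_j$ by $V$ gives $\sigma^{kV}_{iV}=0$. By \eqref{comm}, this says that $[P,P^*]=0$.

So $T^{1,0}M$ is pointwise the orthogonal sum of the eigenspaces $E_\lambda$ of $P$, and $T(E_\lambda,E_\mu)\subset E_{\lambda+\mu}$. As $P^*=\ol\lambda$ on $E_\lambda$, the adjoint $P^*$ is a derivation too. Since $T(X,\ol V)=P^*X$, the definition of $\sigma$ gives
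$$\sigma(X,Y,\ol Z,\ol V)=\big\langle T(P^*X,Y)+T(X,P^*Y)-P^*T(X,Y),\ol Z\big\rangle=0 .$$
Hence $U^{kV}_{ij}=0$ by \eqref{sigV}, and $U^{kl}_{iV}=0$ because $U^*=U$. Together with $S^{kl}_{iV}=0$, this gives $T^l_{iV,\bar k}=0$. Thus $DP=0$.
\end{proof}

The eigenvalues of $P$ are therefore constant, and the $E_\lambda$ are parallel subbundles. We allow $V=0$, in which case $E_0=T^{1,0}M$. From now on we use frames of eigenvectors, and we write $|i|$ for the eigenvalue of $e_i$. This is a complex number.

\begin{lemma}\label{zero}
The bundle $E_0$ is orthogonal to all the vectors $T(e_i,e_j)$. Moreover $\cJ=0$, so that $D_ZT^k_{ij}=0$ for $Z$ of type $(1,0)$.
\end{lemma}

\begin{proof}
Let $\tr_0$ denote the trace over $E_0$. Since $E_0$ is parallel, \eqref{t2} shows that $\tr_0(-2s+u)$ and $\tr_0(-2s-u)$ are divergences. So $\tr_0s$ and $\tr_0u$ have integral zero. By \eqref{t1}, \eqref{t2} and \eqref{t3},
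$$2\int_M\tr_0\ell=2\int_M\tr_0\rho=-\int_M\tr_0(2u+\varsigma)=-\int_M\tr_0\varsigma=\int_M\sum_{|k|=0}\sum_{i,j}|T^k_{ij}|^2 .$$
Each alternative in \eqref{hyp} forces the last integral to vanish. This proves the first statement. In particular, $T(E_0,E_0)=0$.

Let $X\in E_\lambda$, $Y\in E_\mu$ and $Z\in E_\nu$. The vector $\cJ(X,Y,Z)$ lies in $E_{\lambda+\mu+\nu}$. It equals $-3R_{XY}Z$, so it lies in $E_\nu$. By skew-symmetry it also lies in $E_\lambda$ and in $E_\mu$. It can therefore be nonzero only if $\lambda=\mu=\nu=0$, and in that case it vanishes because $T(E_0,E_0)=0$. The last assertion follows from \eqref{skew}.
\end{proof}

\begin{lemma}\label{parallel}
The torsion is parallel.
\end{lemma}

\begin{proof}
It remains to show that $\Theta^{kl}_{ij}:=T^l_{ij,\bar k}$ vanishes. Since the $E_\lambda$ are parallel, Lemma \ref{zero} and \eqref{sigma} give three rules:
\begin{itemize}
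\item $\Theta^{kl}_{ij}=0$ unless $|l|=|i|+|j|\neq0$;
\item $R^{kl}_{ij}=0$ unless $|j|=|l|$;
\item $\sigma^{kl}_{ij}=0$ unless $|i|+|j|=|k|+|l|$.
\end{itemize}
Fix indices with $|l|=|i|+|j|\neq0$. Arrays written without indices are evaluated at these indices. Recall from \eqref{b2} that $\Theta=-2S+U$ and $2L=-3U-\sigma$. If $|k|\neq|l|$, then $\Theta^{lk}_{ij}=0$, and so
\begin{equation}\label{half}
S=-\tfrac14\Theta,\qquad U=\tfrac12\Theta .
\end{equation}

\smallskip
\emph{Case 1: $|i|\neq0$ and $|j|\neq0$.} Then $|l|$ differs from $|i|$ and $|j|$, so $2(S+L)=R^{kl}_{ij}-R^{kl}_{ji}=0$.

Suppose that $|k|$ equals $|i|$ or $|j|$. Then $|k|\neq0$, so $\sigma=0$. Also $|k|\neq|l|$, so \eqref{half} gives $0=S+L=-\Theta$.

Suppose that $|k|$ differs from $|i|$ and $|j|$. Then $(S+L)^{lk}_{ij}=0$ as well, so $S=L=0$. If $|k|\neq|l|$, then $\Theta=0$ by \eqref{half}. If $|k|=|l|$, then $\sigma=0$, so $U=0$ and again $\Theta=0$.

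\smallskip
\emph{Case 2: $|i|=0$ and $|j|=|l|\neq0$.} By skew-symmetry in $ij$ this is the only other case. Here $R^{kl}_{ji}=0$, that is, $S^*=S+L$. Also $\Theta^{ji}_{kl}=0$, because $|i|=0$. Hence
$$S^*=-\tfrac14\ol{\Theta^{ij}_{kl}},\qquad U=U^*=\tfrac12\ol{\Theta^{ij}_{kl}} .$$

If $|k|\neq0$, then $\Theta^{ij}_{kl}=0$ and $\sigma=0$. So $S^*=U=L=0$. Then $S=0$ and $\Theta=0$.

If $|k|=0$, then \eqref{half} gives $S=-\frac12U=S^*$. So $L=0$ and $U=-\frac13\sigma$. Therefore $\Theta=-\frac23\sigma$ and $R^{kl}_{ij}=2S=\frac13\sigma$.

\smallskip
Only these last components remain. By \eqref{comm}, they say that for $X,Y\in E_0$,
\begin{equation}\label{last}
(D_{\ol Y}A)_X=\tfrac23[A_X,A_Y^*],\qquad R_{X\ol Y}=-\tfrac13[A_X,A_Y^*]
\end{equation}
on each $E_\lambda$ with $\lambda\neq0$. On $E_0$ all terms of \eqref{last} vanish, since $\Theta$ and $\sigma$ vanish when all four indices belong to $E_0$.

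Let $W\in E_0$. By Lemma \ref{zero} and \eqref{mixed}, we have $D_WA=0$ and $T(W,\ol Y)=0$. Differentiating the first equation of \eqref{last} along $W$ gives
$$(D^2_{W,\ol Y}A)_X=\tfrac23\big[A_X,((D_{\ol W}A)_Y)^*\big]=\tfrac49\big[A_X,[A_W,A_Y^*]\big].$$
On the other hand, \eqref{ricci} and the second equation of \eqref{last} give
$$(D^2_{W,\ol Y}A)_X=[R_{W\ol Y},A_X]=\tfrac13\big[A_X,[A_W,A_Y^*]\big].$$
So $A_X$ commutes with $[A_W,A_Y^*]$ for all $X,Y,W\in E_0$. Put $C=[A_X,A_Y^*]$. Then $C^*=[A_Y,A_X^*]$ commutes with $A_X$, and
$$|C|^2=\tr\big([A_X,A_Y^*]C^*\big)=\tr\big(A_Y^*[C^*,A_X]\big)=0 .$$
By \eqref{last}, the remaining components of $\Theta$ vanish.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Lemma \ref{sec} shows that (a) implies (b). By Lemma \ref{parallel}, each of (b) and (c) implies (d). Theorem \ref{local} shows that (d) implies (e). By Lemma \ref{model}, (e) implies (a) and (c).

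By Milnor's lemma \cite[Lemma 7.5]{M}, $G=G_0\times\R^k$ with $G_0$ compact. So the universal cover is $N\times\R^k$, where $N=G_0\times S_1\times\cdots\times S_r$. A compact Riemannian manifold of nonnegative curvature whose universal cover is $N\times\R^k$, with $N$ compact, has a finite cover diffeomorphic to $N\times T^k$ \cite[\S9]{CG}. Conversely, a generalized Samelson space has $H^b=0$ by Lemma \ref{model}. A lattice in $\R^k$ acts on it by left translations, which preserve $g$ and $J$, and the quotient is compact.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{flat} and of Corollaries \ref{skt} and \ref{low}}]
If $K^b=0$, then Theorem \ref{main} applies, and Lemma \ref{model} gives $r=0$ and $R=0$. The statement about finite covers is then \cite[Theorem 1]{WYZ}.

In Corollary \ref{skt}, condition \eqref{hyp} holds, so $DT=0$ by Lemma \ref{parallel}. If $dT=0$, then $\sigma=0$ by \eqref{dT}, and $R=0$ by \eqref{Rsigma}. In the other two cases, Theorem \ref{local} and Lemma \ref{model} give $r=0$.

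In Corollary \ref{low} we have $r\geq1$, and each sphere has dimension at least $5$. The list follows by counting dimensions. On $\R\times S^5$ the two possible complex structures are exchanged by the reflection of $\R$, and they give $\C^3\setminus\{0\}$.
\end{proof}

\section{The non-compact case}

Bismut flat metrics have parallel torsion even without compactness \cite[\S5]{WYZ}. The following example shows that this fails if one assumes only $H^b=0$, or even the vanishing of the whole $(1,1)$-part of $R$.

On $\C^*\times\C$, with coordinates $(z,w)$, take the Hermitian metric with unitary coframe
$$\varphi_1=\frac{dz}{z(1+|z|^2)},\qquad\varphi_2=dw+\frac{dz}{z^2(1+|z|^2)} .$$
Then $d\varphi_2=\ol z\,\varphi_1\wedge\ol\varphi_1$. The metric on $\C^*$ with coframe $\varphi_1$ has an imaginary connection form $\theta$ satisfying
$$d\varphi_1=-\theta\wedge\varphi_1,\qquad d\theta=2|z|^2\,\varphi_1\wedge\ol\varphi_1 .$$
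Put $\mu=\ol z\,\ol\varphi_2-z\varphi_2$, and define a Hermitian connection in the dual frame by
$$De_1=(\theta+\mu)e_1,\qquad De_2=0 .$$
Its torsion is the $3$-form $\mu\wedge\varphi_1\wedge\ol\varphi_1$, so it is the Bismut connection. Its only nonzero curvature form is
$$d(\theta+\mu)=d\ol z\wedge\ol\varphi_2-dz\wedge\varphi_2,$$
which has no $(1,1)$-part. Hence $H^b=0$. But $|T|$ is a nonzero constant multiple of $|z|$, so the torsion is not parallel.

This metric is incomplete, and by Lemma \ref{sec} its sectional curvature is not $J$-invariant. It shows that a proof of (a)--(e) from $H^b=0$ alone, if one exists, has to use global information.

\end{document}
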